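\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tu}{\widetilde{u}}

\begin{document}

\title[Lyapunov exponents and exact high moment asymptotics]{Lyapunov exponents and exact high moment asymptotics for fractional SPDEs with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moments of the solution to
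\[
 \Big(\partial_t^\beta+\frac\nu2(-\Delta)^{\alpha/2}\Big)u=I_t^\gamma\big[\lambda u\dot W\big],\qquad t>0,\ x\in\R^d,
\]
with space-time white noise and nonzero constant initial data. Assuming only Dalang's condition, we prove that the $p$-th moment Lyapunov exponent exists for every real $p\ge2$, and we obtain the exact asymptotics of $\log\E|u(t,x)|^p$ as $p\to\infty$. The fundamental solution may change sign. The limiting constant is the value of a deterministic control problem. It reduces to a Gagliardo--Nirenberg constant when $\beta+\gamma\le1$ and for the wave equation, but not in general. For the one-dimensional stochastic wave equation, we find
\[
 \lim_{p\to\infty}p^{-3/2}\log\E|u(t,x)|^p=\frac{|\lambda|\,t}{3(2\nu)^{1/4}},
\]
together with bounds for the Lyapunov exponents that agree up to $O(p^{1/2})$ and the exact fourth exponent. Previously only the order $p^{3/2}$ was known.
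\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\dot W$ be a space-time white noise, $\lambda\neq0$ and $\nu>0$. The basic examples for this paper are the one-dimensional stochastic heat and wave equations
\[
 \text{(SHE)}\quad \partial_tu=\frac\nu2\partial_x^2u+\lambda u\dot W,
 \qquad\qquad
 \text{(SWE)}\quad \partial_t^2u=\frac\nu2\partial_x^2u+\lambda u\dot W .
\]
For SHE started from a positive constant, the growth of the integer moments is known exactly (see X.~Chen \cite{Che15}):
\begin{equation}\label{E:Kardar}
 \lim_{t\to\infty}\frac{\log\E[u(t,x)^p]}{t}=\frac{\lambda^4p(p^2-1)}{24\nu},
 \qquad
 \lim_{p\to\infty}\frac{\log\E[u(t,x)^p]}{p^3}=\frac{\lambda^4t}{24\nu}.
\end{equation}
For SWE, L.~Chen and Dalang \cite{CD15} bounded $\log\E|u(t,x)|^p$ from above by a quantity of order $p^{3/2}t$. L.~Chen, Guo and Song \cite{CGS}, adapting the diagram method of Hu and Wang \cite{HW}, proved a lower bound of the same order. These results do not show that the analogues of the limits \eqref{E:Kardar} exist, and they do not give a sharp constant; see also the recent account in \cite[Section 1.3.2]{Che26}.

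We settle both questions for the whole family of equations considered in \cite{CGS}:
\begin{equation}\label{E:fde}
 \begin{cases}
 \big(\partial_t^\beta+\frac\nu2(-\Delta)^{\alpha/2}\big)u(t,x)=I_t^\gamma\big[\lambda u(t,x)\dot W(t,x)\big], & t>0,\ x\in\R^d,\\
 u(0,\cdot)=u_0,\qquad \partial_tu(0,\cdot)=u_1\ \text{ if }\beta>1 .
 \end{cases}
\end{equation}
Here $\alpha>0$, $\beta\in(0,2]$, $\gamma\ge0$ and $u_0,u_1\in\R$, while $\partial_t^\beta$ is the Caputo derivative and $I_t^\gamma$ the Riemann--Liouville integral. We put $u_1=0$ when $\beta\le1$, and $J_0(t)=u_0+u_1t$. The equation is understood in the It\^o--Walsh sense,
\[
 u(t,x)=J_0(t)+\lambda\int_0^t\!\int_{\R^d}G(t-s,x-y)u(s,y)W(\ud s,\ud y).
\]
The spatial Fourier transform of $G$ is given by a Mittag-Leffler function:
\[
 \widehat G(t,\xi)=t^{\beta+\gamma-1}E_{\beta,\beta+\gamma}\big(-t^\beta A(\xi)\big),\qquad A(\xi)=\frac\nu2|\xi|^\alpha .
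\]
We assume \emph{Dalang's condition} in the form of \cite{CGS}:
\begin{equation}\label{E:Dalang}
 d<2\alpha+\frac\alpha\beta\min\{2\gamma-1,0\}\ \ \text{if }\beta<2,\qquad
 d<\alpha\min\{2,1+\gamma\}\ \ \text{if }\beta=2 .
\end{equation}
It implies that $d<2\alpha$ and that
\[
 \kappa:=2(\beta+\gamma)-1-\beta d/\alpha>0,\qquad \Theta:=\int_{\R^d}G(1,x)^2\ud x<\infty .
\]
Our $\kappa$ is the number $\theta+1$ of \cite{CGS}.

Theorem 1.1 of \cite{CGS} computes the second moment and gives an upper bound of order $p^{1+1/\kappa}t$ for $\log\E|u(t,x)|^p$. Its lower bound has the same order, but requires that $p$ be an even integer, that $u_0>0$ and $u_1\ge0$, and that $G\ge0$.

Two deterministic objects enter our result. For real $h\in L^2([0,T]\times\R^d)$, let $v_h$ be the bounded solution of the \emph{controlled equation}
\[
 v_h(t,x)=1+\int_0^t\!\int_{\R^d}G(t-s,x-y)h(s,y)v_h(s,y)\,\ud y\,\ud s .
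\]
Writing $A=\frac\nu2(-\Delta)^{\alpha/2}$, define the Gagliardo--Nirenberg constant
\[
 \cM:=\sup\big\{\|f\|_{L^4}^4:\ f\in H^{\alpha/2}(\R^d),\ \langle f,(1+A)f\rangle=1\big\}.
\]
It is finite because $d<2\alpha$. Set
\begin{equation}\label{E:Estar}
 \cE_*:=\sup_{\sigma>0}\Big(\sigma-\frac{\sigma^{\kappa+1}}{2\cM}\Big)=\frac{\kappa}{\kappa+1}\Big(\frac{2\cM}{\kappa+1}\Big)^{1/\kappa}.
\end{equation}

\begin{theorem}\label{T:main}
Assume \eqref{E:Dalang} and $(u_0,u_1)\ne(0,0)$. Put
\[
 \tau=\big(\lambda^2(p-1)\big)^{1/\kappa}t,\qquad M(t)=\max_{[0,t]}|J_0| .
\]
There is a continuous nonincreasing function $\ell:[2,\infty]\to(0,\infty)$, depending only on $(\alpha,\beta,\gamma,\nu,d)$, with the following properties. We write $\cE=\ell(\infty)$.

\smallskip\noindent (a) As $\tau\to\infty$, uniformly over real $p\ge2$, $t>0$ and $x\in\R^d$,
\begin{equation}\label{E:joint}
 \frac1\tau\log\frac{\|u(t,x)\|_p}{M(t)}-\ell(p)\longrightarrow0 .
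\end{equation}
In particular, for every $p\ge2$ and every $t>0$, respectively,
\begin{gather}
 \Lambda(p):=\lim_{t\to\infty}t^{-1}\log\E|u(t,x)|^p=|\lambda|^{2/\kappa}\,p(p-1)^{1/\kappa}\,\ell(p),\label{E:t}\\
 \lim_{p\to\infty}p^{-1-1/\kappa}\log\E|u(t,x)|^p=|\lambda|^{2/\kappa}\,\cE\,t .\label{E:p}
\end{gather}

\noindent (b) The constant $\cE$ is given by
\begin{equation}\label{E:control}
 \cE=\lim_{T\to\infty}\frac1T\sup_h\Big\{\log|v_h(T,0)|-\frac12\|h\|_{L^2}^2\Big\},
\end{equation}
and $\cE_*\le\cE\le\ell(p)\le\ell(2)=\frac12\big(\Theta\Gamma(\kappa)\big)^{1/\kappa}$.

\smallskip\noindent (c) We have $\cE=\cE_*$ whenever $\beta+\gamma\le1$, and also for SWE. On the other hand, if $\alpha=2$ and $\beta=d=1$, then $\cE>\cE_*$ for all sufficiently large $\gamma$.
\end{theorem}

\begin{theorem}\label{T:SWE}
Let $u$ solve SWE with $(u_0,u_1)\neq(0,0)$, and let $\omega=|\lambda|(2\nu)^{-1/4}$. Then
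\begin{gather}
 \lim_{p\to\infty}p^{-3/2}\log\E|u(t,x)|^p=\frac{\omega t}{3}\qquad\text{for all }t>0,\label{E:SWEp}\\
 \frac\omega3\,p\sqrt{p-1}\ \le\ \Lambda(p)\ \le\ \frac\omega3\,p\sqrt{p+3/2}\qquad\text{for all }p\ge2.\label{E:SWEt}
\end{gather}
Moreover, $\Lambda(4)=6\omega/\sqrt5$.
\end{theorem}

We now relate these results and their proofs to earlier work.
\begin{enumerate}
\item Exact asymptotics in the Skorohod setting are known when the noise is not white in time. Time-independent noise is treated by Balan, L.~Chen and X.~Chen \cite{BCC}, L.~Chen and Eisenberg \cite{CE}, and Wang, Xia and Zheng \cite{WXZ}. Balan, L.~Chen and Wang \cite{BCW} treat the wave equation with noise colored in both variables. In all these works the analogue of $\ell$ is constant, so the sharp upper bound follows from the case $p=2$ by hypercontractivity. That route is closed here: for SWE, $\ell(2)=\frac32\ell(\infty)$.

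\item We use L\^e's hypercontractive comparison \cite{Le}, and we test against Wick exponentials as in \cite{BCC,BCW,WXZ}. The new ingredient for parts (a) and (b) is a submultiplicative inequality that is uniform in $p$ and needs neither positivity nor the Markov property (Proposition \ref{P:sub}). It allows us to exchange the limits in $t$ and $p$.

\item For SHE, the control problem in \eqref{E:control} and its link with the Gagliardo--Nirenberg inequality are familiar from weak noise theory; see \cite{LT,GLT}. The constant $\cE_*$ is what time-independent controls achieve. We prove that they are optimal for $\beta+\gamma\le1$ using the Markovian lift of a completely monotone kernel (compare \cite{CC}). For SWE we use the classical characteristic coordinates \cite{Wal}. The new observation is that a weighted $L^3$ norm along light rays is controlled, with the sharp constant, by an inequality of Bliss \cite{Bli}.
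\end{enumerate}

Section \ref{S:Ex} contains examples and Section \ref{S:Pre} the preliminaries. The limits are shown to exist in Section \ref{S:Exist}. Section \ref{S:Upper} proves the sharp upper bounds. Section \ref{S:Lower} proves the lower bounds and completes the proofs of both theorems. A lemma on subadditivity is left to Appendix \ref{S:App}.

Throughout, $\|\cdot\|_p$ is the $L^p(\Omega)$ norm and $\|\cdot\|$ is the $L^2$ norm of a function of space or of space-time. We write $z=(t,x)$ and $S_{q,r}=(q,r]\times\R^d$. We set $G(t,\cdot)=0$ for $t\le0$, and $*$ denotes space-time convolution. Constants $C$ depend only on $(\alpha,\beta,\gamma,\nu,d)$ unless stated otherwise. In particular, they do not depend on $p$.

\section{Examples and discussions}\label{S:Ex}

When $\alpha=2$ and $d=1$, we have $\cM=3/(8\sqrt{2\nu})$. This classical value is recovered in Section \ref{SS:proofs}.

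\begin{example}[SHE]
Here $\kappa=1/2$, and \eqref{E:Estar} gives $\cE=1/(24\nu)$, in agreement with \eqref{E:Kardar}.
\end{example}

\begin{example}[SWE]
Here $\kappa=2$ and $\Theta=(2\nu)^{-1/2}$. By Theorem \ref{T:SWE},
\[
 |\lambda|\ell(2)=\frac\omega2,\qquad |\lambda|\ell(4)=\frac{\sqrt{15}}{10}\,\omega,\qquad |\lambda|\ell(\infty)=\frac\omega3,
\]
and $\Lambda(p)=\frac\omega3p^{3/2}+O(p^{1/2})$ as $p\to\infty$.
\end{example}

\begin{example}[Fractional heat equations]
The range $\beta+\gamma\le1$ contains the space-fractional heat equation ($\beta=1$, $\gamma=0$) for every $\alpha>d$, including $\alpha>2$, where $G$ changes sign. It also contains the equation of Mijena and Nane \cite{MN}, for which $\gamma=1-\beta$. If moreover $\alpha=2$ and $d=1$, then $\kappa=\frac32\beta+2\gamma-1$ and
\[
 \cE=\frac{\kappa}{\kappa+1}\Big(\frac{3}{4(\kappa+1)\sqrt{2\nu}}\Big)^{1/\kappa}.
\]
\end{example}

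\begin{example}[Fractional wave equation]
Let $\beta=2$, $\gamma=0$, $d=1$ and $\alpha>1$. For $\alpha\ne2$, no matching lower bound for the high moments is obtained in \cite{CGS}. By Theorem \ref{T:main}, $p^{-(4\alpha-2)/(3\alpha-2)}\log\E|u(t,x)|^p$ converges to a positive limit.
\end{example}

\begin{remark}[Upper tails]
By Kasahara's theorem \cite{Kas}, if $Y\ge0$ and $\log\E e^{pY}\sim cp^{1+1/\kappa}$ as $p\to\infty$, then $\log\mathbb P(Y>y)\sim-\sup_{p>0}(py-cp^{1+1/\kappa})$ as $y\to\infty$. Taking $Y=\log^+|u(t,x)|$ and using \eqref{E:p}, we obtain
\[
 \lim_{y\to\infty}y^{-\kappa-1}\log\mathbb P\big(|u(t,x)|>e^y\big)=-\frac{\kappa^\kappa}{(\kappa+1)^{\kappa+1}\lambda^2(\cE t)^\kappa}.
\]
For SWE the limit is $-4\sqrt{2\nu}/(3\lambda^2t^2)$.
\end{remark}

\begin{remark}[The joint limit]
The joint limits in \cite{CGS} are phrased in terms of $t_p=p^{1+1/\kappa}t\to\infty$. This condition is weaker than $\tau\to\infty$, and it does not force $\log\E|u|^p$ to be of order $t_p$. For example, if $u_0=2$, $u_1=0$ and $t=p^{-1/2-1/\kappa}$, then $t_p=\sqrt p$, whereas $\log\E|u(t,x)|^p\ge p\log2$.
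\end{remark}

\begin{remark}[What remains open]
We do not have a closed formula for $\ell(p)$ at general finite $p$. When $\beta+\gamma>1$, we do not decide whether $\cE=\cE_*$, apart from the cases listed in Theorem \ref{T:main}(c).
\end{remark}

\section{Normalized moments and the controlled equation}\label{S:Pre}

The Fourier formula for $G$ gives
\begin{equation}\label{E:Gscale}
 G(ct,c^{\beta/\alpha}x)=c^{\beta+\gamma-1-\beta d/\alpha}G(t,x),\qquad
 g(T)^2:=\int_{S_{0,T}}G^2=\frac{\Theta T^\kappa}{\kappa},
\end{equation}
and, for $\sigma>0$,
\begin{equation}\label{E:Laplace}
 m_\sigma(\xi):=\int_0^\infty e^{-\sigma t}\widehat G(t,\xi)\ud t=\frac1{\sigma^{\beta+\gamma}+\sigma^\gamma A(\xi)} .
\end{equation}
The latter is standard for large $\sigma$. It extends to all $\sigma>0$ by analyticity, since $E_{\beta,\beta+\gamma}$ is bounded on the negative axis.

Fix $p\in[2,\infty)$ and put $\e=(p-1)^{-1/2}$. The Burkholder--Davis--Gundy inequality with constant $2\sqrt p$ \cite{CK} and Minkowski's inequality give, for deterministic $k$ and predictable $\Phi$,
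\begin{equation}\label{E:BDG}
 \Big\|\e\int k\,\Phi\,\ud W\Big\|_p\le3\Big(\int k(z)^2\|\Phi(z)\|_p^2\,\ud z\Big)^{1/2}.
\end{equation}

An \emph{input} is a measurable random field $J$ on $[0,T]\times\R^d$, independent of $W$, with $[J]_p:=\sup_z\|J(z)\|_p<\infty$. For $q\in[0,T]$, let $U_q^J$ solve the equation in which the noise is switched on at time $q$:
\[
 U_q^J(z)=J(z)+\e\int_{S_{q,T}}G(z-z')U_q^J(z')W(\ud z').
\]
The unique solution with $[U_q^J]_p<\infty$ is
\begin{equation}\label{E:chaos}
 U_q^J(z)=J(z)+\sum_{n\ge1}\e^n\!\!\int\limits_{q<t_1<\dots<t_n<t}\!\!G(z-z_n)\cdots G(z_2-z_1)J(z_1)\,W(\ud z_1)\cdots W(\ud z_n).
\end{equation}
By \eqref{E:BDG}, the square of the $L^p(\Omega)$ norm of the $n$-th term is at most $[J]_p^2(9\Theta\Gamma(\kappa)T^\kappa)^n/\Gamma(n\kappa+1)$. We abbreviate $U^J=U_0^J$.

For bounded deterministic $J$ and $h\in L^2(S_{0,T})$, let $v_h^J$ be the bounded solution of $v=J+G*(hv)$. It exists and is unique by contraction on short time intervals, because
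\begin{equation}\label{E:CS}
 |G*f|\le g(r-q)\|f\|\quad\text{on $S_{q,r}$, if $f$ vanishes outside $S_{q,r}$.}
\end{equation}
Let $Z_h=\exp\big(W(h)/\e-\|h\|^2/(2\e^2)\big)$. If $h$ vanishes outside $S_{q,T}$, Girsanov's theorem gives, for deterministic $k\in L^2(S_{q,T})$,
\begin{equation}\label{E:Wick}
 \E\big[Z_hU_q^J(z)\big]=v_h^J(z),\qquad
 \E\Big[Z_h\,\e\!\int k\,U_q^J\,\ud W\Big]=\int k\,h\,v_h^J .
\end{equation}
Also $\|Z_h\|_{p/(p-1)}=e^{\|h\|^2/2}$. Define
\[
 F_p(t)=\|U^1(t,0)\|_p\quad(2\le p<\infty),\qquad F_\infty(t)=\sup_h|v_h(t,0)|e^{-\|h\|^2/2}.
\]
The law of $U^1(t,x)$ does not depend on $x$.

\begin{lemma}\label{L:basic}
(i) $u(t,x)$ has the same law as $U^J(\tau,0)$, where $J(s,y)=J_0(st/\tau)$.

(ii) $F_p(t)\ge1$, and $F_p(t)$ is nondecreasing in $t$.

(iii) $F_p(t)$ decreases to $F_\infty(t)$ as $p\uparrow\infty$.
\end{lemma}

\begin{proof}
By \eqref{E:Gscale} and the scaling of white noise, $u(cs,c^{\beta/\alpha}y)$ solves the equation with $\lambda c^{\kappa/2}$ in place of $\lambda$ and $J_0(cs)$ in place of $J_0(s)$. The choice $c=t/\tau$ gives (i).

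For $\rho\in[0,1]$, let $P_\rho$ be the Ornstein--Uhlenbeck operator, which multiplies the $n$-th chaos by $\rho^n$. It is a contraction on $L^p(\Omega)$. For $c\le1$, the same scaling shows that $U^1(ct,0)$ has the law of $P_{c^{\kappa/2}}U^1(t,0)$. This gives (ii) for finite $p$, and (iii) will give it for $p=\infty$.

For $X\in L^2(\Omega)$ measurable with respect to $W$, put
\[
 N_p(X)=\|P_\e X\|_p,\qquad N_\infty(X)=\sup_h|\mathcal SX(h)|e^{-\|h\|^2/2},
\]
where $\mathcal SX(h)=\E[Xe^{W(h)-\|h\|^2/2}]=\E[Z_hP_\e X]$. If $X$ is the solution at $(t,0)$ with $\lambda=1$ and $J_0=1$, then $F_p(t)=N_p(X)$ for all $p\in[2,\infty]$. Nelson's hypercontractivity theorem says that $N_p$ is nonincreasing in $p<\infty$, and H\"older's inequality gives $N_\infty\le N_p$. Thus all the $N_p$ are seminorms bounded by $N_2=\|\cdot\|_2$, and it suffices to prove $N_p(X)\to N_\infty(X)$ on a dense set.

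Take a finite sum $X=\sum_{\mathbf n}c_{\mathbf n}\prod_{i=1}^k\mathrm{He}_{n_i}(W(e_i))$, with orthonormal $e_i$ and monic Hermite polynomials $\mathrm{He}_n$. Then $\mathcal SX(h)=Q(\langle h,e_1\rangle,\dots,\langle h,e_k\rangle)$, where $Q(y)=\sum c_{\mathbf n}y^{\mathbf n}$. The coefficients of $Q_p(y)=\sum c_{\mathbf n}\prod_i\e^{n_i}\mathrm{He}_{n_i}(\sqrt p\,y_i)$ converge to those of $Q$. Hence
\[
 N_p(X)=\Big(\frac p{2\pi}\Big)^{k/(2p)}\big\|Q_pe^{-|y|^2/2}\big\|_{L^p(\R^k)}\longrightarrow\sup_y|Q(y)|e^{-|y|^2/2}=N_\infty(X).\qedhere
\]
\end{proof}

\section{Existence of the limits}\label{S:Exist}

\subsection{Estimates on one time block}

Fix $\delta\in(0,1]$ with $g(\delta)\le1/6$.

\begin{lemma}\label{L:block}
Let $0<r-q\le\delta$, let $k\in L^2(S_{q,r})$ be deterministic, and let $Y=\e\int k\,U_q^J\,\ud W$. Then $\|Y\|_p\le6\|k\|[J]_p$. If $J$ is deterministic and $|J|\ge m>0$ on $S_{q,r}$, then also $\|Y\|_p\ge m\|k\|/3$.
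\end{lemma}

\begin{proof}
By \eqref{E:BDG}, the supremum of $\|U_q^J\|_p$ over $S_{q,r}$ is at most $[J]_p$ plus half of itself. So it is at most $2[J]_p$, and \eqref{E:BDG} gives the first bound.

For the second, assume $k\ne0$ and put $\psi=mk/\|k\|$ and $v=J+G*\psi$. By \eqref{E:CS}, $|v|\ge5m/6$ on $S_{q,r}$. Let $h=\psi/v$ on $S_{q,r}$ and $h=0$ elsewhere. Then $\|h\|\le6/5$ and $v_h^J=v$. By \eqref{E:Wick},
\[
 m\|k\|=\int khv=\E[Z_hY]\le e^{18/25}\|Y\|_p\le3\|Y\|_p.\qedhere
\]
\end{proof}

Fix a terminal point $z=(T,x)$. For $r\le T$ and $z'\in S_{0,r}$, let
\[
 H_r(z')=G(z-z')+\sum_{n\ge1}\e^n\!\!\int\limits_{r<t_1<\dots<t_n<T}\!\!G(z-z_n)\cdots G(z_1-z')\,W(\ud z_1)\cdots W(\ud z_n).
\]
This series converges in $L^2(\Omega\times S_{0,r})$, and $H_r$ depends only on the noise after time $r$. Let $q<r$. Sorting the terms of \eqref{E:chaos} according to the last integration point that lies in $S_{q,r}$, we get
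\begin{equation}\label{E:decomp}
 U_q^J(z)-U_r^J(z)=\e\int_{S_{q,r}}H_r(z')U_q^J(z')W(\ud z').
\end{equation}
The right-hand side is a Walsh integral for the filtration enlarged by the noise after time $r$. For each order of iteration, \eqref{E:decomp} is immediate for product kernels and extends by isometry; the sum converges in $L^2(\Omega)$.

Put
\[
 \phi(q,r)=\Big\|\Big(\int_{S_{q,r}}H_r^2\Big)^{1/2}\Big\|_p ,
\]
which does not depend on $J$. Suppose $r-q\le\delta$. Condition on the noise after time $r$ and apply Lemma \ref{L:block} with $k=H_r\one_{S_{q,r}}$. The first bound gives
\begin{equation}\label{E:up}
 \|U_q^J(z)-U_r^J(z)\|_p\le6\,\phi(q,r)\,[J]_p .
\end{equation}
If $J$ is deterministic, then $U_q^J(z)$ and $U_r^J(z)$ are conditional expectations of $U^J(z)$, so the left-hand side is at most $2\|U^J(z)\|_p$. The second bound therefore gives
\begin{equation}\label{E:down}
 \phi(q,r)\le\frac6m\|U^J(z)\|_p\qquad\text{if $J$ is deterministic and $|J|\ge m$ on $S_{q,r}$.}
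\end{equation}

\subsection{Submultiplicativity}

\begin{proposition}\label{P:sub}
For $p\in[2,\infty)$ and every input $J$,
\begin{equation}\label{E:input}
 \|U^J(T,x)\|_p\le C(1+T)F_p(T)[J]_p .
\end{equation}
For $p\in[2,\infty]$ and $s,t\ge0$,
\begin{equation}\label{E:sub}
 F_p(s+t)\le(2+s+t)^CF_p(s)F_p(t).
\end{equation}
\end{proposition}

\begin{proof}
Cut $(0,T]$ into $N=\lceil T/\delta\rceil$ equal blocks. By \eqref{E:down} with the input $1$, every block has $\phi\le6F_p(T)$. Summing \eqref{E:up} over the blocks and using $U_T^J=J$, we get $\|U^J(z)\|_p\le(1+36NF_p(T))[J]_p$. This proves \eqref{E:input}.

The field $U^1(s+\cdot,\cdot)$ solves the equation driven by the shifted noise, with the input
\[
 J(t',x)=1+\e\int_{S_{0,s}}G\big((s+t',x)-z'\big)U^1(z')W(\ud z'),\qquad 0\le t'\le t .
\]
This input is independent of the shifted noise. By \eqref{E:BDG} and Lemma \ref{L:basic}(ii), $[J]_p\le1+3g(s+t)F_p(s)$. Now \eqref{E:input} gives \eqref{E:sub} for finite $p$. Letting $p\to\infty$ gives the remaining case.
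\end{proof}

\begin{proposition}\label{P:limit}
As $t\to\infty$, $t^{-1}\log F_p(t)$ converges uniformly in $p\in[2,\infty]$ to a continuous nonincreasing function $\ell(p)\ge0$.
\end{proposition}

\begin{proof}
By \eqref{E:sub} and Lemma \ref{L:sub}, the limit exists for each $p\in[2,\infty]$, and
\[
 \ell(p)=\inf_{T>0}\frac{\log F_p(T)+C\log(2+T)}{T}
\]
with one constant $C$ for all $p$. By Lemma \ref{L:basic}(iii), $\ell$ is nonincreasing. Exchanging the infima over $p$ and $T$ gives $\inf_{p<\infty}\ell(p)=\ell(\infty)$.

Take $\lambda=1$ and $J_0=1$ in Lemma \ref{L:basic}(i). Then
\[
 (p-1)^{1/\kappa}\ell(p)=\lim_{t\to\infty}t^{-1}\log\|u(t,0)\|_p ,
\]
which is nondecreasing in $p$. The two monotonicities make $\ell$ continuous on $[2,\infty)$, and hence on $[2,\infty]$. Finally, monotone functions that converge pointwise to a continuous function on a compact interval converge uniformly.
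\end{proof}

From now on, $\ell$ is this function and $\cE=\ell(\infty)$. Formula \eqref{E:control} holds by the definition of $F_\infty$.

\subsection{General initial data}

The next estimate shows that a change of sign of $J_0$ causes no loss at the exponential scale.

\begin{proposition}\label{P:data}
Let $J$ be an affine function of time with $\max_{[0,T]}|J|=1$. Then, for $p\in[2,\infty)$,
\[
 F_p(T)\le(2+T)^C\big(1+\|U^J(T,0)\|_p\big).
\]
\end{proposition}

\begin{proof}
Let $z=(T,0)$ and $R=\|U^J(z)\|_p$, and use the $N$ blocks of the proof of Proposition \ref{P:sub}. Call a block bad if $|J|<1/(4N)$ somewhere on it. If there is a bad block, then $|J'|>1/(2T)$, so $\{|J|<1/(4N)\}$ is an interval of length less than $T/N$. Thus all bad blocks lie in an interval $(q,r]$ consisting of at most two blocks.

On every other block, \eqref{E:down} gives $\phi\le24NR$. Note that $\|U_s^1(z)\|_p=F_p(T-s)$. Summing \eqref{E:up} with the input $1$ over the blocks in $(r,T]$, and then over those in $(0,q]$, we obtain
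\[
 F_p(T-r)\le1+144N^2R,\qquad F_p(T)\le F_p(T-q)+144N^2R .
\]
By \eqref{E:sub} and $F_p(r-q)\le F_2(2)$, we also have $F_p(T-q)\le(2+T)^CF_p(T-r)$. These three bounds prove the claim.
\end{proof}

\section{Upper bounds}\label{S:Upper}

\subsection{Completely monotone kernels}

\begin{proposition}\label{P:CM}
If $\beta+\gamma\le1$, then $\cE\le\cE_*$.
\end{proposition}

\begin{proof}
The function $\sigma\mapsto1/m_\sigma(\xi)$ is a complete Bernstein function. Its reciprocal is therefore a Stieltjes function \cite[Theorem 7.3]{SSV}, and it vanishes at infinity. So there are nonnegative measures $\mu_\xi$ on $[0,\infty)$ with
\[
 m_\sigma(\xi)=\int\frac{\mu_\xi(\ud r)}{\sigma+r},\qquad \widehat G(t,\xi)=\int e^{-rt}\mu_\xi(\ud r).
\]
By \eqref{E:Wick}, $v_h(T,0)$ is continuous in $h\in L^2$. We may thus assume that $h$ is bounded with compact support. Put $w=v_h-1$ and $f=hv_h\in L^2(S_{0,T})$, so that $w=G*f$.

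\medskip\noindent\textbf{Step 1: an energy identity.} Let $\ud\mathfrak m=(2\pi)^{-d}\mu_\xi(\ud r)\ud\xi$ and
\[
 Y(t,\xi,r)=\int_0^te^{-r(t-s)}\widehat f(s,\xi)\ud s,\qquad Q(t)=\int|Y|^2\ud\mathfrak m,\qquad D(t)=\int r|Y|^2\ud\mathfrak m .
\]
Then $\widehat w=\int Y\mu_\xi(\ud r)$. By Young's inequality,
\[
 \int_0^T|Y|^2\ud t\le\Big(\frac{1+T}{1+r}\Big)^2\int_0^T|\widehat f\,|^2\ud t .
\]
Since $m_1\le1$, it follows that $Q+D$ is integrable on $(0,T)$. We may therefore integrate the identity $\partial_t|Y|^2=-2r|Y|^2+2\,\mathrm{Re}(\widehat f\,\overline Y)$ against $\mathfrak m$. This gives $Q(0)=0$ and
\begin{equation}\label{E:energy}
 \tfrac12Q'=-D+\int_{\R^d}\big(hw^2+hw\big)\ud x .
\end{equation}
By the Cauchy--Schwarz inequality, $|\widehat w|^2/m_\sigma\le\int(\sigma+r)|Y|^2\mu_\xi(\ud r)$ for all $\sigma>0$. Combining this with the definition of $\cM$, applied after the dilation $x\mapsto\sigma^{\beta/\alpha}x$, we get
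\begin{equation}\label{E:GN}
 \|w(t)\|_{L^4}^2\le\big(\cM\sigma^{-\kappa-1}\big)^{1/2}(\sigma Q+D),\qquad \|w(t)\|^2\le Q+D .
\end{equation}

\noindent\textbf{Step 2: an $L^2$ bound.} Fix $\rho\in(0,1)$ and define $\sigma=\sigma(t)$ by $\rho^2\sigma^{\kappa+1}=\cM\|h(t)\|^2$. By \eqref{E:GN},
\[
 \int hw^2\ud x\le\rho(\sigma Q+D),\qquad \int hw\,\ud x\le\frac{1-\rho}2(Q+D)+\frac{\|h(t)\|^2}{2(1-\rho)} .
\]
Formula \eqref{E:Estar}, with $\cM/\rho^2$ in place of $\cM$, gives $\sigma\le\rho^{-2/\kappa}\cE_*+\frac12\|h(t)\|^2$. Set $\cE_\rho=\rho^{1-2/\kappa}\cE_*+\frac12(1-\rho)$. Then \eqref{E:energy} yields
\[
 Q'+(1-\rho)D\le\big(2\cE_\rho+\rho\|h(t)\|^2\big)Q+\frac{\|h(t)\|^2}{1-\rho}.
\]
By Gronwall's lemma and \eqref{E:GN},
\begin{equation}\label{E:L2}
 \|w\|_{L^2(S_{0,T})}\le C_\rho(1+T)\|h\|\exp\Big(\cE_\rho T+\frac\rho2\|h\|^2\Big).
\end{equation}

\noindent\textbf{Step 3: a pointwise bound.} Let $1/q=1/2-1/(2n)$, where $n$ is a large integer. We have $0\le\widehat G(1,\xi)\le m_1(\xi)$ and $d<2\alpha$, so $G(1,\cdot)\in L^q$ by the Hausdorff--Young inequality. As $\kappa>0$, \eqref{E:Gscale} then gives $\|G\|_{L^q(S_{0,T})}\le(2+T)^C$ if $n$ is large enough. Fix such an $n$.

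By the inequalities of H\"older and Young, the operator $L\psi=G*(h\psi)$ maps $L^{2n/j}(S_{0,T})$ to $L^{2n/(j-1)}(S_{0,T})$ for $1\le j\le n$. By \eqref{E:CS} it maps $L^\infty$ to itself. All these norms are at most $(2+T)^C\|h\|$. Since $w$ is continuous and $w=\sum_{j=1}^nL^j1+L^nw$,
\[
 |v_h(T,0)|\le(2+T)^C(1+\|h\|)^n\big(1+\|w\|_{L^2(S_{0,T})}\big).
\]
Because $\rho<1$, this and \eqref{E:L2} give $F_\infty(T)\le C_\rho(2+T)^Ce^{\cE_\rho T}$. Hence $\cE\le\cE_\rho$, and we let $\rho\uparrow1$.
\end{proof}

\subsection{The wave equation}\label{SS:wave}

In the rest of this section, $u$ solves SWE with $u_0=1$ and $u_1=0$. By Lemma \ref{L:basic}(i) and Proposition \ref{P:limit}, the limit $\Lambda(p)=|\lambda|p\sqrt{p-1}\,\ell(p)$ exists. It is proportional to $|\lambda|$, so in the proofs we take $\lambda=2(2\nu)^{1/4}$, that is, $\omega=2$.

With $c=\sqrt{\nu/2}$, we have $G=(2c)^{-1}\one_{\{|x|<ct\}}$. Put $a=t+x/c$, $b=t-x/c$ and $\tu(a,b)=u(t,x)$. Since $\ud t\,\ud x=\frac c2\,\ud a\,\ud b$, there is a standard white noise $B$ such that
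\begin{equation}\label{E:null}
 \tu(a,b)=1+\int_{-b}^a\int_{-a'}^b\tu(a',b')\,B(\ud a',\ud b'),\qquad a+b\ge0 .
\end{equation}
The chaos series of $\tu$ is an integral over chains that increase in both coordinates. Hence \eqref{E:null} holds as a Walsh equation with either $a$ or $b$ as the time variable. In particular, $\tu$ is a martingale in each variable, for the filtration generated by $B$ in the corresponding half-planes.

We use the following case of Bliss's inequality \cite{Bli}. If $f\ge0$ and $\Psi(r)=\int_0^rf$, then
\begin{equation}\label{E:Bliss}
 \int_0^\infty\frac{\Psi(r)^3}{r^2}\,\ud r\le2\Big(\int_0^\infty f(r)^{3/2}\ud r\Big)^2 .
\end{equation}
Equality holds for $f(r)=(1+r)^{-2}$.

\begin{proposition}\label{P:wave}
For SWE, $\Lambda(p)\le\frac\omega3p\sqrt{p+3/2}$ for all $p\ge2$.
\end{proposition}

\begin{proof}
The second moment is $\cosh(\omega t)$ by \cite{CD15,CGS}, so $|\lambda|\ell(2)=\omega/2$. For $2\le p\le3$ we thus have $\Lambda(p)\le\frac\omega2p\sqrt{p-1}\le\frac\omega3p\sqrt{p+3/2}$.

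Let $p\ge3$. Put $k=p/3$ and $s=\frac13\sqrt{p+3/2}$, so that $k+\frac12=3s^2$. Fix $t>0$ and $L=t+1$. For $-L\le a\le t$, define
\[
 X(a)=e^{3sa}+\int_{-a}^Le^{-3sb}|\tu(a,b)|^3\ud b .
\]

\noindent\textbf{Step 1: It\^o's formula.} Apply It\^o's formula to $|\tu(\cdot,b)|^3$, and then the stochastic Fubini theorem. Both are justified because all moments of $\tu$ are locally bounded. Since $\tu(a,-a)=1$,
\[
 \ud X=(1+3s)e^{3sa}\ud a+I_1(a)\,\ud a+\ud N,\qquad \ud\langle N\rangle=I_2(a)\,\ud a ,
\]
where $N$ is a continuous martingale. Suppressing the variable $a$,
\begin{align*}
 I_1&=3\int_{-a}^Le^{-3sb}|\tu(b)|\int_{-a}^b\tu(b')^2\ud b'\,\ud b,\\
 I_2&\le9\int_{-a}^L\tu(b)^2\Big(\int_b^Le^{-3sb'}\tu(b')^2\ud b'\Big)^2\ud b .
\end{align*}

\noindent\textbf{Step 2: the two estimates.} Let $V(b)=e^{-sb}|\tu(b)|\one_{[-a,L]}(b)$. Using $V(b)V(b')^2\le\frac13V(b)^3+\frac23V(b')^3$, we get
\[
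 I_1=3\iint_{b'<b}e^{-2s(b-b')}V(b)V(b')^2\,\ud b'\,\ud b\le\frac3{2s}X .
\]
For $I_2$, substitute $r=e^{-3sb}$ and $f(r)=\tu(b)^2\one_{[-a,L]}(b)$. Integration by parts and \eqref{E:Bliss} give
\[
 I_2\le\frac9{(3s)^3}\int_0^\infty f\Psi^2\frac{\ud r}r=\frac3{(3s)^3}\int_0^\infty\frac{\Psi^3}{r^2}\ud r\le\frac6{(3s)^3}\Big(\int_0^\infty f^{3/2}\ud r\Big)^2\le\frac2sX^2 .
\]

\noindent\textbf{Step 3: conclusion.} Apply It\^o's formula to $X^k$ and use $\E X^{k-1}\le\|X\|_k^{k-1}$. The function $y(a)=\|X(a)\|_k$ then satisfies
\[
 y'\le(1+3s)e^{3sa}+\Big(\frac3{2s}+\frac{k-1}s\Big)y=(1+3s)e^{3sa}+3sy,\qquad y(-L)=e^{-3sL}.
\]
Hence $y(t)\le e^{3st}\big(1+(1+3s)(2t+1)\big)$. By the martingale property in $b$, $u(t,0)=\tu(t,t)$ is a conditional expectation of $\int_t^{t+1}\tu(t,b)\ud b$. Therefore
\[
 \|u(t,0)\|_p\le\Big\|\Big(\int_t^{t+1}|\tu(t,b)|^3\ud b\Big)^{1/3}\Big\|_p\le e^{s(t+1)}y(t)^{1/3}.
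\]
This gives $\Lambda(p)\le2sp$, which is the claim for $\omega=2$.
\end{proof}

\subsection{The fourth moment}

\begin{proposition}\label{P:four}
For SWE, $\Lambda(4)=6\omega/\sqrt5$.
\end{proposition}

\begin{proof}
Let $b\le b'$ and $a+b\ge0$. By spatial stationarity, we can write
\[
 \E\big[\tu(a,b)^2\tu(a,b')^2\big]=\Phi(a+b,b'-b).
\]
Then $\Phi(0,r)=\cosh r$, and $\Phi(\zeta,r)\le Ce^{C(\zeta+r)}$ by the Cauchy--Schwarz inequality. For $b''\le b$, the martingale property in the second variable gives
\[
 \E\big[\tu(a,b'')^2\,\tu(a,b)\,\tu(a,b')\big]=\E\big[\tu(a,b'')^2\,\tu(a,b)^2\big].
\]
So It\^o's formula in $a$ leads to a closed equation:
\[
 \partial_\zeta\Phi(\zeta,r)=\int_0^\zeta\big[\Phi(\zeta-y,r+y)+5\Phi(\zeta-y,y)\big]\ud y+\int_0^r\Phi(\zeta,y)\ud y .
\]
For large $\sigma$, let $\varphi(r)=\int_0^\infty e^{-\sigma\zeta}\Phi(\zeta,r)\ud\zeta$ and $\psi(r)=\int_0^\infty e^{-\sigma y}\varphi(r+y)\ud y$. Then $\varphi=\sigma\psi-\psi'$ and
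\begin{equation}\label{E:four}
 \sigma\varphi(r)-\cosh r=\psi(r)+5\psi(0)+\int_0^r\varphi .
\end{equation}
Differentiation gives $\sigma\psi'-\psi''-\psi=\sigma^{-1}\sinh r$. The growth bound on $\Phi$ excludes the larger characteristic root, so
\[
 \psi(r)=\frac1{2\sigma}\Big(\frac{e^r}{\sigma-2}+\frac{e^{-r}}{\sigma+2}\Big)+Ke^{\rho r},\qquad \rho=\frac{\sigma-\sqrt{\sigma^2-4}}2 .
\]
Setting $r=0$ in \eqref{E:four}, we find $K=4(\sigma^2-4)^{-1}\big(\sigma(\sigma-\rho)-6\big)^{-1}$ and
\[
 \int_0^\infty e^{-\sigma\zeta}\,\E\big[u(\zeta/2,0)^4\big]\ud\zeta=\frac1\sigma\bigg(1+\frac6{\sigma^2-4}+\frac{48}{(\sigma^2-4)\big(\sigma^2+\sigma\sqrt{\sigma^2-4}-12\big)}\bigg).
\]
The right-hand side is analytic on $(6/\sqrt5,\infty)$ and has a pole at $6/\sqrt5$. By Landau's theorem \cite[Chapter II, Theorem 5b]{Wid}, the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. So the abscissa equals $6/\sqrt5$. Since the limit $\Lambda(4)$ exists, the abscissa also equals $\Lambda(4)/2$. This is the claim for $\omega=2$.
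\end{proof}

\section{Lower bounds and proofs of the main theorems}\label{S:Lower}

\subsection{Time-independent and time-periodic controls}

\begin{lemma}\label{L:crit}
Let $K>0$. Suppose that along a sequence $T\to\infty$ there are deterministic $J$ and $h$ on $S_{0,T}$ with
\[
 \sup|J|\le e^{o(T)},\qquad \|h\|^2\le T/K,\qquad |v_h^J(T,0)|\ge e^{T-o(T)} .
\]
Then $\cE\ge\frac\kappa{\kappa+1}\big(\frac{2K}{\kappa+1}\big)^{1/\kappa}$.
\end{lemma}

\begin{proof}
Combine \eqref{E:Wick} with \eqref{E:input} and let $p\to\infty$. For all bounded $J$ and all $h$, this gives
\[
 |v_h^J(T,0)|\le C(1+T)F_\infty(T)\,e^{\|h\|^2/2}\sup|J| .
\]
For $\sigma>0$, \eqref{E:Gscale} shows that $v_h^J(\sigma t,\sigma^{\beta/\alpha}x)$ solves the controlled equation on $S_{0,T/\sigma}$, with the rescaled input and the control $\sigma^{\beta+\gamma}h(\sigma t,\sigma^{\beta/\alpha}x)$. The squared norm of this control is $\sigma^\kappa\|h\|^2$. Apply the last display to the rescaled solution, take logarithms, and divide by $T$. In the limit,
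\[
 1\le\frac\cE\sigma+\frac{\sigma^\kappa}{2K}.
\]
It remains to optimize over $\sigma$.
\end{proof}

\begin{proposition}\label{P:lower}
Under \eqref{E:Dalang}, $\cE\ge\cE_*>0$.
\end{proposition}

\begin{proof}
Let $f$ be a real Schwartz function with $\langle f,(1+A)f\rangle=1$. The operator $(1+A)^{-1/2}f^2(1+A)^{-1/2}$ is compact and self-adjoint on $L^2(\R^d)$. Testing it on $(1+A)^{1/2}f$ shows that its largest eigenvalue $\mu$ is at least $\|f\|_{L^4}^4$. Put $V=f^2/\mu$. Then $\|V\|^2\le\|f\|_{L^4}^{-4}$, and there is a real nonzero $\psi\in L^2$ with
\[
 \psi=(1+A)^{-1}(V\psi).
\]
Since $d<2\alpha$, $\widehat\psi$ is integrable, so $\psi$ is bounded and continuous. After translating $f$, we may assume $\psi(0)\ne0$. By \eqref{E:Laplace} with $\sigma=1$,
\[
 e^t\psi(x)=\int_0^\infty e^{t-s}\int_{\R^d}G(s,x-y)V(y)\psi(y)\,\ud y\,\ud s .
\]
Let $J(t,x)$ be the part of this integral over $s>t$. For $t\le T$,
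\[
 |J(t,x)|\le\|V\psi\|\sqrt\Theta\int_0^\infty e^{-s}(t+s)^{(\kappa-1)/2}\ud s\le\|V\psi\|(2+T)^C .
\]
Thus $e^t\psi(x)=v_h^J(t,x)$ on $S_{0,T}$, with $h(t,x)=V(x)$. Apply Lemma \ref{L:crit} with $K=\|f\|_{L^4}^4$, and take the supremum over $f$.
\end{proof}

\begin{proposition}\label{P:break}
Let $\alpha=2$ and $\beta=d=1$. There is $c>0$, depending only on $\nu$, such that $(\cE/\cE_*)^\kappa\ge c\sqrt\gamma$ for all large $\gamma$.
\end{proposition}

\begin{proof}
Here
\[
 G(t,x)=\int_0^t\frac{(t-s)^{\gamma-1}}{\Gamma(\gamma)}\,\frac{e^{-x^2/(2\nu s)}}{\sqrt{2\pi\nu s}}\,\ud s\ge0 .
\]
Restrict the integral to $s\in[1,2]$ and use Stirling's formula. This yields $c_1=c_1(\nu)>0$ such that, for all large $\gamma$,
\[
 G(t,x)\ge c_1\gamma^{-1/2}e^t\qquad\text{if }|t-\gamma|\le\sqrt\gamma\text{ and }|x|\le1 .
\]
Let $T=n\gamma$ and $B_j=[j\gamma,j\gamma+\sqrt\gamma]\times[0,1]$. Let $h=c_1^{-1}$ on $B_0\cup\dots\cup B_{n-1}$ and $h=0$ elsewhere. All terms in the Picard series of $v_h$ are nonnegative. In the $n$-th term, keep only the chains that visit $B_0,\dots,B_{n-1}$ in turn. This gives
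\[
 v_h(T,0)\ge e^{T-\sqrt\gamma}\big(c_1^{-1}\sqrt\gamma\cdot c_1\gamma^{-1/2}\big)^n=e^{T-\sqrt\gamma},\qquad \|h\|^2=\frac{T}{c_1^2\sqrt\gamma}.
\]
Letting $n\to\infty$, Lemma \ref{L:crit} applies with $K=c_1^2\sqrt\gamma$. Since $\cM$ does not depend on $\gamma$, comparison with \eqref{E:Estar} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{T:main} and \ref{T:SWE}}\label{SS:proofs}

\begin{proof}[Proof of parts (a) and (b) of Theorem \ref{T:main}]
By Lemma \ref{L:basic}(i), \eqref{E:input} and Proposition \ref{P:data},
\[
 (2+\tau)^{-C}F_p(\tau)-1\le\frac{\|u(t,x)\|_p}{M(t)}\le C(1+\tau)F_p(\tau).
\]
By Propositions \ref{P:limit} and \ref{P:lower}, $\tau^{-1}\log F_p(\tau)\to\ell(p)\ge\cE_*>0$ uniformly in $p$. This proves \eqref{E:joint}. The limits \eqref{E:t} and \eqref{E:p} follow, because $\log M(t)=o(t)$ as $t\to\infty$ and $\ell(p)\to\cE$ as $p\to\infty$. The value of $\ell(2)$ is given by the second moment formula in \cite[Theorem 1.1(a)]{CGS}. The rest of (b) is contained in Propositions \ref{P:limit} and \ref{P:lower}.
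\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SWE} and of part (c) of Theorem \ref{T:main}]
Consider SWE, and let $f(x)=\operatorname{sech}(x/c)$ with $c=\sqrt{\nu/2}$. Then $\int f^4=4c/3$ and $\langle f,(1+A)f\rangle=8c/3$. Hence $\cM\ge3/(8\sqrt{2\nu})$, and \eqref{E:Estar} gives $|\lambda|\cE_*\ge\omega/3$. Letting $p\to\infty$ in Proposition \ref{P:wave} gives $|\lambda|\cE\le\omega/3$. Since $\cE_*\le\cE$, equality holds in all three bounds.

Now \eqref{E:SWEp} is \eqref{E:p}. By \eqref{E:t}, $\Lambda(p)$ does not depend on the initial data, and the lower bound in \eqref{E:SWEt} follows from $\ell(p)\ge\cE$. The upper bound and the value of $\Lambda(4)$ are Propositions \ref{P:wave} and \ref{P:four}. The remaining statements in Theorem \ref{T:main}(c) follow from Propositions \ref{P:CM}, \ref{P:lower} and \ref{P:break}.
\end{proof}

\appendix
\section{A lemma on subadditivity}\label{S:App}

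The following is a quantitative special case of the extension of Fekete's lemma due to de Bruijn and Erd\H os \cite{dBE}.

\begin{lemma}\label{L:sub}
Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing, and suppose that $f(s+t)\le f(s)+f(t)+K\log(2+s+t)$ for all $s,t\ge0$, where $K\ge0$. Then
\[
 \lim_{t\to\infty}\frac{f(t)}t=\inf_{T>0}\frac{f(T)+4K\log(2+T)}T .
\]
\end{lemma}

\begin{proof}
Fix $T>0$ and put $D_n=K\big(\log(2+T)+\log n+2\big)$. We claim that $f(nT)\le n(f(T)+D_1)-D_n$ for all $n\ge1$. This is trivial for $n=1$. For $n\ge2$, let $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Since $n_1n_2\ge2n^2/9\ge e^{-2}n^2$, we have
\[
 D_{n_1}+D_{n_2}\ge D_n+K\log(2+nT),
\]
and the claim follows by induction. As $f$ is monotone and $D_1\le4K\log(2+T)$, the upper limit of $f(t)/t$ is at most the stated infimum. That infimum is at most the lower limit of $f(t)/t$.
\end{proof}

\end{document}
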